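\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\swapnumbers
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\MC}{\mathrm{MC}}
\newcommand{\rk}{\mathrm{rk}}

\title{Galois realizations of special linear groups via Poincar\'e duality}
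\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Dettweiler and Reiter on regular
realizations of special linear groups over $\QQ(t)$, with a better bound on
the rank. The determinant is controlled by a symmetry and Poincar\'e duality.
\end{abstract}

\tableofcontents

\section*{Introduction}

A finite or profinite group \emph{occurs regularly as Galois group over
$\QQ(t)$} if it is the image of a continuous homomorphism from
$\Gal(\overline{\QQ(t)}/\QQ(t))$ which is already surjective on
$\Gal(\overline{\QQ(t)}/\overline{\QQ}(t))$. The regular inverse Galois
problem asks whether all finite groups do, cf.~\cite{MM}. For special linear
groups over a finite field of odd order $q>3$, Dettweiler and Reiter
\cite{DR23} answered this positively in all dimensions $n>8\varphi(q-1)+11$,
where $\varphi$ is Euler's function. They also realized the corresponding
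$\ell$-adic groups. The case of large odd $n$ and $q\equiv5\bmod 8$ goes back
to Dettweiler \cite{De08}. More recently, Nesterov \cite{Ne} has studied
certain projective linear and unitary groups of even dimension by means of
cyclic covers.

We reprove the theorem of \cite{DR23} in the following stronger form
(Thm.~\ref{main} and Cor.~\ref{finite}):

\medskip
\noindent\textbf{Theorem:} \emph{Let $q>3$ be a power of an odd prime $\ell$
and let $n\geq4\varphi(q-1)+7$. Then $\SL_n(\ZZ_\ell[\zeta_{q-1}])$ and
$\SL_n(\FF_q)$ occur regularly as Galois groups over $\QQ(t)$.}
\medskip

The outline is that of \cite{DR23}. A cyclic cover supplies the roots of unity,
induction from a double cover pairs each of them with its inverse, and middle
convolution produces a sheaf $\cV$ of rank $n$. One then has to show that the
arithmetic determinant of $\cV$ is at most quadratic and that its geometric
monodromy group is large. In \cite{DR23} this is done for four families of
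sheaves, each obtained by two convolutions. The first point rests there on the
determinant theorem of \cite{De15}, hence on local Fourier transforms and
$\varepsilon$-constants, together with weights and Chebotarev's theorem. The
second rests on the classification of finite primitive reflection groups and
on a Frattini theorem.

We use one family and one convolution, and none of these tools. Our sheaf is
built so that $t\mapsto-t$ carries $\cV$ to its dual, up to a quadratic twist.
This substitution then both fixes and inverts $\det\cV$, which is therefore
quadratic. For the second point, two local monodromy matrices already generate
a full unitriangular group of size~$3$ over $\ZZ_\ell[\zeta_{q-1}]$, and the
rest is linear algebra. Beyond standard facts on fundamental groups, we quote
only Poincar\'e duality on curves, the monodromy of the Legendre family, and
the general formula for the monodromy of a middle convolution.

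The sheaf $\cV$ comes from a family of twists of an elliptic curve. Hall
\cite{Ha}, following Katz, and Zywina \cite{Zy} have used such families of
quadratic twists to obtain orthogonal groups. A symmetry $x\mapsto-x$ of a
rank-one sheaf also appears in \cite{DR23}, where it serves to check a
hypothesis of the determinant theorem.

\section{Basic results and notation}

\subsection{Sheaves and monodromy tuples}

Throughout, $\ell$ is an odd prime, $q=\ell^k>3$ and $m=q-1$. Let
$\zeta\in\overline{\QQ}_\ell$ be a primitive $m$-th root of unity, let
$\cO=\ZZ_\ell[\zeta]$, and let $K$ be the field of fractions of $\cO$. Then
$\cO/\ell\cO=\FF_q$, and every primitive $m$-th root of unity $\xi\in\cO$
reduces to a generator of $\FF_q^\times$. In particular $\xi\pm1$ are units.

A smooth $\cO$-sheaf (always with free stalks) or $K$-sheaf on a connected
variety $U$ over $\QQ$ is a continuous representation of $\pi_1(U)$. We write
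$\cF^\vee$ for the dual and $\cF(1)$ for the Tate twist. For an invertible
function $f$ on $U$, let $\cK_f$ be the rank-one sheaf given by the action of
$\pi_1(U)$ on $\sqrt f$. Thus $\epsilon:=\cK_{-1}$ is the geometrically
trivial character belonging to $\QQ(\sqrt{-1})$. The map $x\mapsto-x$ is
denoted by $\nu$, whatever the name of the coordinate.

Let $U=\AA^1_\QQ\setminus\{x_1,\dots,x_r\}$, where the omitted set is Galois
stable and numbered in any way. Choose standard generators
$\gamma_1,\dots,\gamma_{r+1}$ of the fundamental group of $U(\CC)$, with
$\gamma_i$ a simple loop around $x_i$, with $x_{r+1}=\infty$, and with
$\gamma_1\cdots\gamma_{r+1}=1$. Their images $A_1,\dots,A_{r+1}$ under the
representation of a smooth sheaf form its \emph{monodromy tuple}. They
topologically generate the image of $\pi_1(U_{\overline\QQ})$, the
\emph{geometric monodromy group}.

\subsection{Middle convolution of tuples}\label{tuples}

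Let $M$ be a finite-dimensional vector space over a field of characteristic
$\neq2$, and let $A_1,\dots,A_{r+1}\in\GL(M)$ have product $1$. Put
\[
 R_i=(A_i-1)M,\qquad R=R_1\oplus\dots\oplus R_r\subseteq M^r,
\]
and let $p_i$ be the projection of $R$ onto its $i$-th summand. Define an
endomorphism $C$ of $R$ by
\begin{equation}\label{defC}
 (Cw)_i=(A_i-1)\Bigl(\sum_{j>i}w_j-\sum_{j<i}w_j\Bigr)-(A_i+1)w_i .
\end{equation}
The \emph{middle convolution} of the tuple (with parameter $-1$) is the space
$V=CR$ with the operators
\[
 B_i=1+Cp_i\qquad(i=1,\dots,r).
\]
The following properties are known, cf.~\cite{DR07}, Section~2. We include the
short proofs.

\begin{lem}\label{linalg}
\begin{enumerate}
\item[(i)] $\dim V=\sum_{i\leq r}\rk(A_i-1)-\dim\ker(A_{r+1}+1)$.
\item[(ii)] $\det B_i=(-1)^{\rk(A_i-1)}\det A_i$.
\item[(iii)] $\rk(B_i-1)+\dim\ker(B_i+1)\leq\dim M$.
\item[(iv)] If the $A_i$ act irreducibly on $M$ and $V\neq0$, then the $B_i$
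act irreducibly on $V$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Every $w\in M^r$ can be written uniquely as $w_i=(y_{i-1}-y_i)/2$ with
$y_0=-y_r$, namely with $y_i=\sum_{j>i}w_j-\sum_{j\leq i}w_j$. The right hand
side of \eqref{defC} is then $A_iy_i-y_{i-1}$. If it vanishes for all $i$,
then $w_i=(A_i-1)y_i/2$ lies in $R_i$. Hence $w\mapsto y_r$ identifies
$\ker C$ with $\ker(A_1\cdots A_r+1)=\ker(A_{r+1}+1)$.

(ii) The operator $1+Cp_i$ is trivial on $R/V$, so its determinant can be
computed on $R$. There it equals $\det(1+p_iC\mid R_i)=\det(-A_i\mid R_i)$,
and $A_i$ is trivial on $M/R_i$.

(iii) Clearly $\rk(B_i-1)\leq\rk(A_i-1)$. If $B_iw=-w$, then $-2w=Cp_iw$. So
$w$ is determined by $w_i$, and the $i$-th component of this equation says
$A_iw_i=w_i$. Thus $\dim\ker(B_i+1)\leq\dim\ker(A_i-1)$.

(iv) Let $0\neq W\subseteq V$ be invariant and let $W_i\subseteq R_i$ be its
$i$-th projection. From $Cp_jW\subseteq W$ and \eqref{defC} we get
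$(A_i-1)W_j\subseteq W_i$ for all $i,j$. So the sum of the $W_j$ inside $M$ is
invariant and nonzero, hence equal to $M$. It follows that $W_i=R_i$ for all
$i$, and $W\supseteq\sum_iCp_iW=V$.
\end{proof}

\subsection{Middle convolution of sheaves}

Let $\cF$ be a smooth $K$-sheaf on $U=\AA^1_\QQ\setminus\{x_1,\dots,x_r\}$.
Let $\iota$ be the inclusion of $\{(x,t)\in U\times U\mid x\neq t\}$ into
$\PP^1\times U$. Katz' middle convolution \cite{Ka} with the quadratic
character is the sheaf
\[
 \MC(\cF)=R^1\mathrm{pr}_{2*}\bigl(\iota_*(\mathrm{pr}_1^*\cF\otimes\cK_{t-x})\bigr)
\]
on $U$. We use the following general description of it.

\begin{thm}[\cite{DW}, Thm.~3.2; \cite{DR07}, Thm.~1.1]\label{mc}
The sheaf $\MC(\cF)$ is smooth on $U$. If $\cF$ has monodromy tuple
$(A_1,\dots,A_{r+1})$, then the stalk of $\MC(\cF)$ can be identified with $V$
so that $\gamma_i$ acts as $B_i$ for $i=1,\dots,r$.
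\end{thm}

Here the first reference gives smoothness and the comparison with the
topological construction, and the second gives the matrices.\footnote{To
translate from \cite{DR07}, Section~2.1, let $\tilde C$ be the endomorphism of
$M^r$ with $i$-th block row
$(1-A_1,\dots,1-A_{i-1},-A_i-1,A_{i+1}-1,\dots,A_r-1)$, and let
$\Delta=\bigoplus_i(A_i-1)\colon M^r\to R$. The module used there is
$M^r/(\ker\Delta+\ker\tilde C)$ with the operators $1+p_i\tilde C$. Since
$\Delta\tilde C=C\Delta$, the map $C\Delta$ induces an equivariant surjection
from it onto $V$. The dimensions agree by Lemma~\ref{linalg}(i) and
\cite{DR07}, Thm.~2.4(i). The coefficients in \cite{DR07} are complex. This is
harmless: embed $K$ into $\CC$ and recall that representations which become
isomorphic over an extension field are isomorphic.}

\begin{lem}\label{duality}
Suppose that $\nu(U)=U$ and $\nu^*\cF\simeq\cF^\vee(1)\otimes\epsilon^a$. Then
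\[
 \nu^*\MC(\cF)\simeq\MC(\cF)^\vee\otimes\epsilon^{a+1}.
\]
\end{lem}

\begin{proof}
The substitution $(x,t)\mapsto(-x,-t)$ turns $\cK_{t-x}$ into
$\cK_{t-x}\otimes\epsilon$. Characters of $\Gal(\overline\QQ/\QQ)$ can be
pulled out of direct images, so
\[
 \nu^*\MC(\cF)\simeq\MC(\nu^*\cF)\otimes\epsilon
 \simeq\MC(\cF^\vee(1))\otimes\epsilon^{a+1}.
\]
Let $\Omega=\overline{\QQ(t)}$. The geometric generic stalks of $\MC(\cF)$ and
$\MC(\cF^\vee(1))$ are
\[
 H^1\bigl(\PP^1_\Omega,\iota_*(\cF\otimes\cK_{t-x})\bigr)
 \quad\text{and}\quad
 H^1\bigl(\PP^1_\Omega,\iota_*((\cF\otimes\cK_{t-x})^\vee(1))\bigr).
\]
By Poincar\'e duality (\cite{Del}, 2.12), the cup product is a perfect
$\Gal(\Omega/\QQ(t))$-invariant pairing of these spaces into $K$. As this group
surjects onto $\pi_1(U)$, we obtain $\MC(\cF^\vee(1))\simeq\MC(\cF)^\vee$.
\end{proof}

\section{Construction of some smooth sheaves of rank $4$}

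\subsection{The monodromy tuples}\label{conditions}

Fix $a,b\in\{0,1\}$ and an integer $c\geq0$, and put
$J=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. We look for a
smooth $\cO$-sheaf with stalk $M\simeq\cO^4$ whose monodromy tuple has the
following properties.
\begin{enumerate}
\item[(A)] Up to conjugation in $\GL_4(\cO)$, the $A_i$ are as in the table,
where $\xi$ is a primitive $m$-th root of unity depending on the point:
\[
\begin{array}{l|l|c}
 x_i & A_i & \rk(A_i-1)\\ \hline
 \pm3/2 & J\oplus\1_2 & 1\\
 0 & (-1)^b(J\oplus J) & 2+2b\\
 \varphi(m)\text{ further points} & \xi\1_2\oplus\xi^{-1}\1_2 & 4\\
 2c+2\text{ further points} & (-\1_2)\oplus\1_2 & 2\\
 \infty & (-1)^a(J\oplus\1_2) & 1+3a
\end{array}
\]
\item[(B)] There is one decomposition $M=M'\oplus M''$ with respect to which
both $A_1=J\oplus\1_2$ and $A_2=\xi\1_2\oplus\xi^{-1}\1_2$.
\item[(C)] The $A_i$ act irreducibly on $M/\ell M$.
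\end{enumerate}
The ranks in the table, and the number $\dim\ker(A_{r+1}+1)=3a$, are the same
over $K$ and over $\FF_q$.

\subsection{The sheaves}

\begin{prop}\label{sheaf}
There are an open set $U\subseteq\AA^1_\QQ$ with $\nu(U)=U$ and a smooth
$\cO$-sheaf $\cF$ on $U$ which satisfies {\rm(A), (B), (C)} and
$\nu^*\cF\simeq\cF^\vee(1)\otimes\epsilon^a$.
\end{prop}

\begin{proof}
We push forward a sheaf of rank $2$ along the double cover
\[
 g\colon\PP^1\to\PP^1,\qquad g(u)=u-1/u .
\]
This map commutes with $\nu$. Its fibres are the sets $\{u,-1/u\}$, and it
ramifies at $u=\pm\sqrt{-1}$.

\smallskip
\emph{A sheaf of rank one.} We start with the usual cyclic cover over $\QQ$,
cf.~\cite{MM}, Section~I.5. Let $Z\subseteq\overline\QQ$ be the set of
primitive $m$-th roots of unity and let $Y=\PP^1_\QQ\setminus Z$. Restriction
to inertia groups identifies, Galois equivariantly, the characters
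$\pi_1(Y_{\overline\QQ})\to\langle\zeta\rangle$ with the families of
homomorphisms $\chi_z\colon\mu_m(\overline\QQ)\to\langle\zeta\rangle$ $(z\in Z)$
whose product is trivial. Define $\chi_z$ by $\chi_z(z)=\zeta$. This family is
Galois invariant. Its product is trivial, since $\chi_{1/z}=\chi_z^{-1}$ and
$z\neq1/z$. The rational point $1$ splits $\pi_1(Y)$ as
$\pi_1(Y_{\overline\QQ})\rtimes\Gal(\overline\QQ/\QQ)$. So our character
extends to a unique rank-one sheaf $\cL_0$ on $Y$ with trivial Galois action
on the stalk at $1$. By uniqueness, the pullback of $\cL_0$ under
$z\mapsto1/z$ is $\cL_0^\vee$.

Let $\cL=h^*\cL_0$, where
\[
 h(u)=\Bigl(\frac{u+1}{u-1}\Bigr)^2,\qquad\text{so that}\qquad
 h(-u)=h(-1/u)=1/h(u).
\]
Then $\nu^*\cL\simeq\cL^\vee$. The sheaf $\cL$ ramifies at the $2\varphi(m)$
points of $h^{-1}(Z)$. None of them lies in $\PP^1(\RR)$ or equals
$\pm\sqrt{-1}$, because $h$ maps those points into $\PP^1(\RR)$. They form
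$\varphi(m)$ fibres of $g$. At the two points of such a fibre the local
monodromies of $\cL$ are mutually inverse primitive $m$-th roots of unity.

\smallskip
\emph{An elliptic curve.} Let $\cE$ be the $\ell$-adic Tate module, tensored
with $\cO$, of the family
\[
 y^2=(x-1)(x-4)(x-u^2),\qquad u\neq\pm1,\pm2,\infty.
\]
The equation and the Weil pairing give $\nu^*\cE\simeq\cE\simeq\cE^\vee(1)$.
Over $\CC$ this family is the pullback of the Legendre family
$y^2=x(x-1)(x-\lambda)$ under $\lambda=(u^2-1)/3$. The classical monodromy
tuple of the latter at $\lambda=0,1,\infty$ is
\[
 \begin{pmatrix}1&2\\0&1\end{pmatrix},\qquad
 \begin{pmatrix}1&0\\-2&1\end{pmatrix},\qquad
 \begin{pmatrix}1&-2\\2&-3\end{pmatrix}.
\]
In $\GL_2(\cO)$ these matrices are conjugate to $J,J,-J$. Hence the local
monodromy of $\cE$ at each of $\pm1,\pm2,\infty$ is conjugate to $J$. The
geometric monodromy group of $\cE$ contains the squares of the first two
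matrices, so it is irreducible modulo $\ell$.

\smallskip
\emph{The direct image.} Put
\[
 f(u)=u^a(u^2-1)^b\prod_{j=3}^{c+2}(u^2-j^2),\qquad
 \cG=\cE\otimes\cL\otimes\cK_f,\qquad \cF=(g_*\cG)|_U,
\]
where $U$ is the complement in $\AA^1_\QQ$ of the distinct points
\[
 \pm3/2,\qquad 0,\qquad g(h^{-1}(Z)),\qquad
 \pm g(3),\dots,\pm g(c+2),\qquad \pm2\sqrt{-1}.
\]
Then $\nu(U)=U$, the map $g$ is \'etale over $U$, and $\cG$ is smooth on
$g^{-1}(U)$. Since $f(-u)=(-1)^af(u)$, we have
$\nu^*\cG\simeq\cG^\vee(1)\otimes\epsilon^a$. The same holds for $\cF$, because
over $U$ the functor $g_*$ commutes with $\nu^*$ and with duals.

At $\pm2\sqrt{-1}$ the local monodromy of $\cF$ is an involution exchanging two
summands of rank $2$, so it is conjugate to $(-\1_2)\oplus\1_2$. At any other
point it is the direct sum of the local monodromies of $\cG$ at the two points
of the fibre. The fibres over $\pm3/2$, $0$, $\pm g(j)$ and $\infty$ are
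$\{\pm2,\mp1/2\}$, $\{1,-1\}$, $\{\pm j,\mp1/j\}$ and $\{\infty,0\}$, and
$\deg f\equiv a\bmod2$. This gives (A).

Write $M=M'\oplus M''$, the sum of the stalks of $\cG$ over the base point. A
simple loop around a point where $g$ is unbranched preserves both summands. So
(B) holds if we take $x_1=3/2$ and $x_2\in g(h^{-1}(Z))$ and name the summands
suitably.

Under the fundamental group of $g^{-1}(U)(\CC)$, the reductions of $M'$ and
$M''$ are irreducible, because $\cG$ is a twist of $\cE$ by a sheaf of rank
one. They are not isomorphic, as $A_1$ is trivial on just one of them. They are
therefore the only proper nonzero subspaces of $M/\ell M$ invariant under this
group. A loop around $2\sqrt{-1}$ exchanges them, which proves (C).
\end{proof}

\section{Galois realizations of special linear groups}

\subsection{The middle convolution and its determinant}

Let $\cF$ be as in Prop.~\ref{sheaf} and put $\cV=\MC(\cF\otimes K)$. By
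Thm.~\ref{mc}, Lemma~\ref{linalg}(i) and (A), the rank of $\cV$ is
\begin{equation}\label{rank}
 n=4\varphi(m)+8-3a+2b+4c .
\end{equation}

\begin{prop}\label{det}
There is a $\delta\in\QQ^\times$ such that
$\det\cV\simeq\cK_{\delta(4t^2-9)}$.
\end{prop}

\begin{proof}
Let $\cD=\det\cV$. By Lemma~\ref{linalg}(ii) and (A), we have $\det B_i=-1$ at
$\pm3/2$ and $\det B_i=1$ at all other finite points. Hence
$\cD\simeq\psi\otimes\cK_{4t^2-9}$ for a character $\psi$ of
$\Gal(\overline\QQ/\QQ)$. In particular $\nu^*\cD\simeq\cD$.

On the other hand, Lemma~\ref{duality} gives
$\nu^*\cD\simeq\cD^\vee\otimes\epsilon^{(a+1)n}$. The exponent is even, since
$n\equiv a\bmod2$. So $\cD\simeq\cD^\vee$, that is, $\psi^2=1$. Thus
$\psi=\cK_\delta$ for some $\delta\in\QQ^\times$.
\end{proof}

\subsection{The geometric monodromy group}

Form $R_i$, $R$ and $C$ over $\cO$ by the formulas of Section~\ref{tuples}.
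Then $\Lambda=CR$ is a lattice in the stalk of $\cV$. It is mapped into itself
by the $B_i$, which have determinant $\pm1$. By (A), each $R_i$ is a direct
summand of $M$. By Lemma~\ref{linalg}(i), the rank of $C$ is $n$ both over $K$
and over $\FF_q$, so $\Lambda$ is a direct summand of $R$. Consequently
$\Lambda/\ell\Lambda$ is the middle convolution of the reduced tuple.

Let $G\leq\GL(\Lambda)$ be the closed subgroup generated by the $B_i$. It is
the geometric monodromy group of $\cV$. Its image $\overline G$ in
$\GL(\Lambda/\ell\Lambda)$ is irreducible by (C) and Lemma~\ref{linalg}(iv).

\begin{prop}\label{big}
The group $G$ contains $\SL(\Lambda)$.
\end{prop}

\begin{proof}
\emph{Step 1: a unitriangular subgroup.} In (B), let $e,e'$ be a basis of $M'$
with $A_1e=e$ and $A_1e'=e'+e$. Then $R_1=\cO e$ and $R_2=M$. By \eqref{defC},
\begin{align*}
 v_1&:=C(0,e,0,\dots,0)=(0,\;-(\xi+1)e,\;\dots),\\
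 v_2&:=C(e,0,0,\dots,0)=(-2e,\;(1-\xi)e,\;\dots),\\
 v_3&:=C(0,e',0,\dots,0)=(e,\;-(\xi+1)e',\;\dots).
\end{align*}
Since $2$ and $\xi+1$ are units, the projection $\Lambda\to R_1\oplus M/M''$
takes $v_1,v_2,v_3$ to a basis. Thus
\[
 \Lambda=\langle v_1,v_2,v_3\rangle\oplus\Lambda'',\qquad
 \Lambda''=\{w\in\Lambda\mid w_1=0,\ w_2\in M''\}.
\]
From $B_i=1+Cp_i$ we see that $B_1$ is trivial on $\Lambda''$, that $B_2$
preserves $\Lambda''$, and that on $v_1,v_2,v_3$
\[
 B_1=\begin{pmatrix}1&0&0\\0&-1&1\\0&0&1\end{pmatrix},\qquad
 B_2=\begin{pmatrix}-\xi&1-\xi&0\\0&1&0\\0&0&-\xi\end{pmatrix}.
\]
Let $H$ be the group of all upper unitriangular matrices over $\cO$ on
$v_1,v_2,v_3$, extended by the identity on $\Lambda''$. We claim that
$H\leq G$.

The entries $(1,2)$ and $(2,3)$ define a homomorphism $H\to\cO\times\cO$. The
image $I$ of $G\cap H$ is a closed subgroup, hence a $\ZZ_\ell$-module. The
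commutator $B_1B_2B_1^{-1}B_2^{-1}$ lies in $H$ and maps to
$(2(\xi-1),\,1+\xi^{-1})$, a unit of the ring $\cO\times\cO$. Conjugation by
$B_2$ shows that $I$ is stable under multiplication by $-(\xi,\xi^{-1})$.

Modulo $\ell$, both $\xi$ and $\xi^{-1}$ generate $\FF_q$. They are not
conjugate over $\FF_\ell$, since $0<\ell^j+1<q-1$ for $0\leq j<k$ (here $q>3$
is used). By the Chinese remainder theorem and Nakayama's lemma,
$\ZZ_\ell[(\xi,\xi^{-1})]=\cO\times\cO$. Therefore $I=\cO\times\cO$. The
commutator of lifts of $(\alpha,0)$ and $(0,1)$ is the elementary matrix
$1+\alpha E_{13}$, and the claim follows.

\smallskip
\emph{Step 2: the reduction.} By Step~1, Lemma~\ref{transvections} of the
Appendix applies to $\overline G$. We exclude its second alternative by a rank
count, as in \cite{Ha}, Section~3. In that alternative some $B_i$ would permute
cyclically $p\geq2$ independent subspaces $W_1,\dots,W_p$, each of dimension at
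least $3$. If $p\geq3$, then $B_i-1$ is injective on $W_1\oplus W_2$. If $p=2$,
then on $W_1\oplus W_2$ the map $B_i$ is conjugate to $-B_i$, so its
eigenspaces for $1$ and $-1$ there have equal dimension. In both cases
\[
 \rk(B_i-1)+\dim\ker(B_i+1)\geq\dim(W_1\oplus W_2)\geq6
\]
on $\Lambda/\ell\Lambda$. This contradicts Lemma~\ref{linalg}(iii), as $M$ has
rank $4$. Hence $\overline G\geq\SL_n(\FF_q)$.

\smallskip
\emph{Step 3: lifting.} Let $G_1=G\cap\SL(\Lambda)$. Since $\det G=\{\pm1\}$
and $\ell$ is odd, $G_1$ maps onto $\SL_n(\FF_q)$. By Step~1 it contains
$1+\ell^j\alpha\,\sigma E_{12}\sigma^{-1}$ for all $j\geq1$, $\alpha\in\cO$ and
$\sigma\in G_1$. The conjugates of $E_{12}$ under $\SL_n(\FF_q)$ span the
matrices of trace zero. So for each $j\geq1$ the image of $G_1$ in
$\SL_n(\cO/\ell^{j+1})$ contains the kernel of reduction modulo $\ell^j$. By
induction $G_1$ maps onto every $\SL_n(\cO/\ell^j)$. Being closed, it equals
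$\SL(\Lambda)$.
\end{proof}

\subsection{The finite and the profinite groups}

\begin{thm}\label{main}
Let $q>3$ be a power of an odd prime $\ell$ and let
$\cO=\ZZ_\ell[\zeta_{q-1}]$. For every $n\geq4\varphi(q-1)+7$, the group
$\SL_n(\cO)$ occurs regularly as Galois group over $\QQ(t)$.
\end{thm}

\begin{proof}
The number $8-3a+2b$ takes the values $5,7,8,10$, so we can choose $a,b,c$ such
that \eqref{rank} holds. Let $\rho$ be the representation of
$\Gamma=\Gal(\overline{\QQ(t)}/\QQ(t))$ on $\Lambda\otimes K$ defined by $\cV$.
It maps the normal subgroup
$\Gamma^{\rm geo}=\Gal(\overline{\QQ(t)}/\overline\QQ(t))$ onto $G$.

For $\sigma\in\Gamma$ the lattice $\rho(\sigma)\Lambda$ is therefore
$G$-stable. As $\overline G$ is irreducible, it equals $\ell^j\Lambda$ for some
$j\in\ZZ$. By Prop.~\ref{det} we have $\det\rho(\sigma)=\pm1$, so $j=0$. Thus
$\rho(\Gamma)\leq\GL(\Lambda)$.

Let $\Gamma_1$ be the kernel of $\det\rho$. By Prop.~\ref{big},
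\[
 \rho(\Gamma_1)=\rho(\Gamma_1\cap\Gamma^{\rm geo})=\SL(\Lambda)\simeq\SL_n(\cO).
\]
By Prop.~\ref{det}, the fixed field of $\Gamma_1$ is $\QQ(t,s)$ with
$s^2=\delta(2t-3)/(2t+3)$. Solving for $t$, we see that this is the rational
function field $\QQ(s)$. So $\Gamma_1$ and $\Gamma_1\cap\Gamma^{\rm geo}$ are
the absolute Galois groups of $\QQ(s)$ and $\overline\QQ(s)$, and
$\rho|_{\Gamma_1}$ is the required realization.
\end{proof}

Reduction modulo $\ell$ gives:

\begin{cor}\label{finite}
For every odd prime power $q>3$ and every $n\geq4\varphi(q-1)+7$, in particular
for $n>8\varphi(q-1)+11$, the group $\SL_n(\FF_q)$ occurs regularly as Galois
group over $\QQ(t)$. \qed
\end{cor}

\section{Appendix: Groups containing transvections}

\subsection{A generation lemma}

The next lemma is a variant of McLaughlin's theorem \cite{Mc} on groups
generated by full root subgroups. We prove it directly, in his spirit, by
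comparing the transvections with different centres. For a vector $x$ and a
linear form $\phi$, we write $x\phi$ for the map $v\mapsto\phi(v)x$, and
$x^\perp$ for the space of forms vanishing at $x$.

\begin{lem}\label{transvections}
Let $V$ be a vector space over a field $\kappa$ with basis $v_1,\dots,v_n$,
$n\geq3$. Let $G\leq\GL(V)$ be an irreducible subgroup which contains
$1+\kappa E_{12}$ and $1+\kappa E_{13}$. Then either $G\geq\SL(V)$, or $V$ is a
direct sum of at least two subspaces of dimension $\geq3$ which $G$ permutes
transitively.
\end{lem}

\begin{proof}
Let $X=Gv_1$. For $x\in X$ consider the subspace
\[
 \Phi_x=\{\phi\in x^\perp\mid 1+\kappa\,x\phi\subseteq G\}
\]
of $V^*$. All $\Phi_x$ have the same dimension $d\geq2$. By irreducibility, $X$
spans $V$ and the $\Phi_x$ span $V^*$. Call $y\in X$ a \emph{neighbour} of $x$
if $\Phi_x\not\subseteq y^\perp$. Every $x$ has a neighbour.

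Let $y$ be a neighbour of $x$, and take $\phi\in\Phi_x$ with $\phi(y)=1$. For
$\psi\in\Phi_y\cap x^\perp$ we have
\[
 (1+x\phi)(1+y\psi)(1+x\phi)^{-1}(1+y\psi)^{-1}=1+x\psi .
\]
Hence $\Phi_y\cap x^\perp\subseteq\Phi_x\cap y^\perp$. The left side has
dimension at least $d-1$, and the right side has dimension $d-1$. So $x$ is
also a neighbour of $y$, and
\begin{equation}\label{hyper}
 \Phi_x\cap\Phi_y=\Phi_x\cap y^\perp=\Phi_y\cap x^\perp,\qquad
 \dim(\Phi_x+\Phi_y)=d+1 .
\end{equation}

We claim that $\Phi_x+\Phi_y$ does not depend on the neighbour $y$ of $x$. Put
$H_y=\Phi_x\cap y^\perp$, and first let $y,z$ be neighbours of $x$ with
$H_y\neq H_z$. Then $H_y\subseteq\Phi_y$ does not vanish at $z$, so $y$ and $z$
are neighbours. By \eqref{hyper}, $H_z=\Phi_x\cap\Phi_z$ and $\Phi_y\cap\Phi_z$
are hyperplanes of $\Phi_z$. They differ, since only the second vanishes at
$y$. Thus $\Phi_z\subseteq\Phi_x+\Phi_y$, and so
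$\Phi_x+\Phi_z=\Phi_x+\Phi_y$. If instead $H_y=H_z$, we compare both $y$ and
$z$ with an element of $X$ at which $H_y$ does not vanish. Such an element
exists because $d\geq2$ and $X$ spans $V$. This proves the claim.

Let $X_1,\dots,X_s$ be the connected components of the graph of neighbours. By
the claim, $\Psi_i=\sum_{x\in X_i}\Phi_x$ has dimension $d+1$ for each $i$.

If $s=1$, then $\Psi_1=V^*$, so $d=n-1$ and $\Phi_x=x^\perp$ for all $x\in X$.
With respect to a basis of $V$ chosen from $X$, the group $G$ then contains all
elementary matrices. Hence $G\geq\SL(V)$.

If $s\geq2$, let $W_i$ be the span of $X_i$. The $W_i$ span $V$ and are
permuted transitively by $G$. For $i\neq j$ the forms in $\Psi_i$ vanish on
$W_j$. So a vector in $W_i\cap\sum_{j\neq i}W_j$ is killed by
$\Psi_1+\dots+\Psi_s=V^*$, and the sum of the $W_i$ is direct. Finally $\Psi_i$
embeds into $W_i^*$, whence $\dim W_i\geq d+1\geq3$.
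\end{proof}

\end{document}
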